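\documentclass[conference]{IEEEtran}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of Fast Dispersion\\ for a Crash-prone Swarm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A swarm of asynchronous robots enters an unknown $n$-vertex graph and must settle at every vertex, while an adversary crashes up to $ct/4$ robots by time $t$. Amir and Bruckstein proved that a simple local rule does this within time $8((1-c)^{-1}+o(1))n$ asymptotically almost surely. Their proof passes through four auxiliary processes and ends with the Tracy--Widom limit theorem for the exclusion process.

We give a short, self-contained proof of the same theorem, with an explicit failure probability for every $n$. We look only at one path, which leads to a vertex that is still empty. The robots on this path never fall behind a convoy of particles whose gaps are independent geometric variables, and Chebyshev's inequality locates the convoy.
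\end{abstract}

\section{Introduction}

In the \textit{uniform dispersal} problem \cite{hsiang}, robots enter an unknown environment through a source and use local information to occupy all of it. Amir and Bruckstein \cite{ab} studied a version in which the robots wake at random times, obstruct one another, and crash at the will of an adversary. They showed that a ``two-layered'' rule, in which settled robots guide mobile ones, still finishes in linear time. Two things make this hard to prove.

\textbf{Branching.} The robots travel on a tree that they build as they go, and whose shape the adversary can influence. Some branches fill up and jam while others are still growing.

\textbf{Traffic.} Even on a path, the rate at which robots can enter is governed by an interacting particle system, the \textit{totally asymmetric simple exclusion process} (TASEP).

\textbf{Results.} We reprove the main theorem of \cite{ab} in full, with the same constants (Theorem~\ref{main}). To avoid branching, we suppose that the mission is unfinished at time $t$ and choose, in hindsight, a path from the source to an empty vertex. The far end of this path has never been blocked. Crashing, settling and turning into a side branch all have the same effect on its traffic: a robot leaves for good. To handle traffic, we compare the path with a finite convoy that follows a leader of speed $1/2$. The convoy has average spacing $2$, so it passes a fixed point at rate $1/4$. Since the graph holds at most $2n$ robots, this gives roughly $t/4\le 2n+ct/4$, which is the theorem.

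\subsection{Related work}

The only earlier proof of the theorem that we know is that of \cite{ab}. It compares the graph successively with a finite path, an infinite path, an infinite path of pre-settled robots, and TASEP with step initial condition. The first comparison is the hardest. It needs recursively defined ``slow'' vertices, a second notion of makespan, and a joint induction on two depth inequalities. The current of TASEP, whose first-order behaviour is due to Rost \cite{rost}, is then estimated by Johansson's limit theorem \cite{johansson}. Our proof makes one comparison and uses neither limit theorem. It keeps three ideas from \cite{ab}: driving an exclusion process with the robots' own clocks, comparing positions through a blocking robot of lower index, and counting entrances against $2n+ct/4$.

Later work treats other rules and time models. Rappel, Amir and Bruckstein \cite{rab} analyse a two-layered rule under bounded asynchrony; a path to an empty vertex appears there in the qualitative argument that coverage is eventually reached. Amir and Bruckstein \cite{ab2} use TASEP to bound time and energy in simply connected grid regions. Gantert, Georgiou and Schmid \cite{ggs} study TASEP on trees that are sampled in advance and have no leaves.

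The convoy is classical. Its gaps are queues in series, a correspondence used for example by Kipnis \cite{kipnis}, and Lemma~\ref{gaps} is Jackson's product formula for such queues \cite{jackson}, whose short proof we include. Bounding a process by a stationary one is also standard, both for TASEP \cite{bcs} and in distributed computing, where Borokhovich, Avin and Lotker \cite{bal} analyse gossip using stationary queues fed at half their service rate. Our contribution is the reduction to a path chosen in hindsight, which lets these tools apply directly to the swarm.

\section{Model and System}
\label{model}

We use the model of \cite{ab}. The environment is a connected graph $G$ with $n$ vertices and a source vertex $s$. Robots $A_1,A_2,\ldots$ start outside $G$ in the \textit{mobile} state. Each is \textit{activated} at the rings of its own Poisson clock of rate $1$. The clocks are independent, and we let them ring forever, whatever happens to their robots.

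A mobile robot may become \textit{settled}, after which it never moves or crashes. On settling it may permanently \textit{mark} one neighbouring vertex. A vertex holds at most one settled and one mobile robot, and is \textit{empty} if it holds neither.

Robots enter in index order. An activated robot outside $G$ attempts to move to $s$ exactly when all robots of lower index have entered or crashed and $s$ holds no mobile robot. The first robot to reach $s$ settles there and marks nothing.

Whenever a robot attempts a move, an adversary may \textit{crash} it, deleting it from the system. Otherwise the move succeeds. The adversary is limited only in its number of crashes, and may even know all the clocks in advance. The \textit{makespan} $T_0$ is the first time at which every vertex holds a settled robot and the marks form a spanning tree of $G$.

By the configuration ``at time $t$'' we mean the one after any event at time $t$. We discard the null event that two clocks ring together.

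\section{Dispersal and Spanning Trees}

Algorithm~\ref{rule} restates the local rule of \cite{ab}. Choices between eligible neighbours are arbitrary.

\begin{algorithm}[htb]
\caption{Action of a mobile robot activated at $v\in G$.}
\label{rule}
\begin{algorithmic}
\If{some neighbour $u$ holds only a settled robot, and that robot marks $v$}
  \State Try to move to $u$.
\ElsIf{some neighbour $u$ is empty}
  \State Try to move to $u$; on arrival, settle and mark $v$.
\Else
  \State Do nothing.
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{main}
Let $0\le c<1$, and suppose that for every $t$ at most $ct/4$ crashes occur before time $t$. Then for every $n$-vertex environment and every $a>0$, the makespan of Algorithm~\ref{rule} satisfies
\[
\mathbb{P}\left(T_0>\frac{8(n+a)}{1-c}\right)\le\frac{n+a}{(1-c)a^2}.
\]
In particular, taking $a=n^{2/3}$, we have $T_0\le 8((1-c)^{-1}+o(1))n$ asymptotically almost surely as $n\to\infty$.
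\end{theorem}

The last sentence is Theorem III.1 of \cite{ab}.

\subsection{Analysis}

Call $v$ the \textit{parent} of $u$ if the settled robot at $u$ marks $v$. The first robot to reach a vertex settles there. Hence every non-empty vertex other than $s$ has a parent that was occupied before it, and following parents always leads to $s$. So the marks always form a tree, and $T_0$ is simply the first time at which no vertex is empty.

\subsubsection{The path to an empty vertex}

Fix a time $t$ and an execution with $T_0>t$. At time $t$ there is a path
\[
s=v_1,\ v_2,\ \ldots,\ v_k
\]
in which $v_k$ is empty and $v_{m-1}$ is the parent of $v_m$ for $1<m<k$. Indeed, if $s$ is empty, take $k=1$. Otherwise, by connectivity, some empty vertex $v_k$ has a non-empty neighbour, from which we follow parents back to $s$. Note that $v_k$ is empty throughout $[0,t]$.

Write $v_0$ for the outside of $G$, and replay the execution from time $0$ with this path fixed.

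\begin{definition}
The \textbf{progress} of $A_i$ at time $\tau\le t$ is $x_i(\tau)=m$ if $A_i$ is then a mobile robot at $v_m$, where $0\le m<k$. If $A_i$ is settled, crashed or off the path, then $x_i(\tau)=\infty$.
\end{definition}

\begin{lemma}
\label{path}
During $[0,t]$:

(a) $x_i$ never decreases;

(b) if $A_i$ is activated with $x_i=m<\infty$ and $x_i$ does not increase, then $x_j\le m+1$ for some $j<i$.
\end{lemma}

\begin{proof}
A robot that arrives at a vertex and stays mobile has come from that vertex's parent, or from outside if the vertex is $s$. So $x_i$ can change only by a step $m\to m+1$ or by a jump to $\infty$. This proves (a). It also shows that robots of finite progress cannot overtake one another, since they advance one step at a time and cannot share a vertex of $G$. They enter in index order, so $x_i<x_j<\infty$ implies $j<i$.

In (b), $A_i$ made no attempt to move, because any attempt increases $x_i$, whether or not it ends in a crash. If a robot of lower index is still outside, its progress is $0$ and we are done. Otherwise $v_{m+1}$ must hold a mobile robot $A_j$. For if it did not, $A_i$ would have attempted a move: when $m=0$ by the entrance rule, and when $m\ge1$ because $v_{m+1}$ would be empty or hold only a settled robot marking $v_m$. Thus $x_j=m+1$, and $j<i$.
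\end{proof}

\subsubsection{The path versus a convoy}

\begin{definition}
The \textbf{convoy} of length $N\ge1$ consists of particles at integer positions $y_0>y_1>\cdots>y_N$, with \textbf{gaps} $g_i=y_{i-1}-y_i$. Initially $y_0=0$ and the gaps are independent, with $\mathbb{P}(g_i=\ell)=2^{-\ell}$ for $\ell\ge1$. Particle $0$ steps one unit to the right at the rings of a Poisson clock of rate $1/2$. For $i\ge1$, particle $i$ steps one unit to the right whenever the clock of $A_i$ rings and $g_i\ge2$. The initial gaps and all the clocks are mutually independent.
\end{definition}

The convoy is defined without reference to the graph, the path or the crashes. The next lemma holds execution by execution, so choosing the path in hindsight involves no conditioning.

\begin{lemma}
\label{compare}
If $T_0>t$, then $x_i(\tau)\ge y_i(\tau)$ for all $1\le i\le N$ and $\tau\le t$.
\end{lemma}

\begin{proof}
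Initially $x_i=0>y_i$. By Lemma~\ref{path}(a), a first violation can occur only at one of the finitely many steps of the convoy, when $A_i$ is activated and $y_i$ steps from $m$ to $m+1$ while $x_i$ stays at $m$. By Lemma~\ref{path}(b), just before this step some $1\le j<i$ has $y_j\le x_j\le m+1$. But the step requires $y_{i-1}\ge m+2$, and $y_j\ge y_{i-1}$, a contradiction.
\end{proof}

\subsubsection{The position of the convoy}

\begin{lemma}
\label{gaps}
At every time, the gaps $(g_1,\ldots,g_N)$ have the same joint distribution as at time $0$.
\end{lemma}

\begin{proof}
The gaps form a Markov chain with bounded jump rates and initial law $\pi(g)=2^{-(g_1+\cdots+g_N)}$. It suffices to check that, under $\pi$, the probability flows into and out of each state $g$ are equal. Let $r$ be the number of indices $i$ with $g_i\ge2$. The flow out of $g$ is $(r+\frac12)\pi(g)$.

For $1\le i\le N$, a step of particle $i-1$ can lead to $g$ exactly when $g_i\ge2$, and then from a unique state. If $i\ge2$, that state has weight $\pi(g)$ and the step has rate $1$. If $i=1$, it has weight $2\pi(g)$ and the step has rate $\frac12$. These steps contribute $r\pi(g)$ in total. Finally, a step of particle $N$ leads to $g$ at rate $1$ from $(g_1,\ldots,g_{N-1},g_N+1)$, which has weight $\frac12\pi(g)$. So the flow into $g$ is also $(r+\frac12)\pi(g)$.
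\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put
\[
t=\frac{8(n+a)}{1-c},\qquad N=\left\lfloor 2n+\frac{ct}{4}\right\rfloor .
\]
Suppose $T_0>t$. At time $t$, at most $2(n-1)$ robots are in $G$, and at most $ct/4$ have crashed (apply the hypothesis at times decreasing to $t$). Since $N>2(n-1)+ct/4$, some $A_i$ with $i\le N$ is still outside. Lemma~\ref{compare} gives $y_N(t)\le y_i(t)\le x_i(t)=0$. Hence
\[
\mathbb{P}(T_0>t)\le\mathbb{P}(y_N(t)\le0).
\]

Now $y_N(t)=y_0(t)-L$, where $L$ is the sum of the gaps at time $t$. The Poisson variable $y_0(t)$ has mean and variance $t/2$. By Lemma~\ref{gaps}, $L$ is a sum of $N$ independent geometric variables, each of mean $2$ and variance $2$. Therefore
\[
\mathbb{E}\,y_N(t)=\frac t2-2N\ge\frac{(1-c)t}{2}-4n=4a.
\]
In particular $4N\le t$. Whatever the dependence between $y_0(t)$ and $L$,
\[
\Var y_N(t)\le2\Var y_0(t)+2\Var L=t+4N\le2t.
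\]
By Chebyshev's inequality,
\[
\mathbb{P}(y_N(t)\le0)\le\frac{2t}{(4a)^2}=\frac{n+a}{(1-c)a^2}.\qedhere
\]
\end{proof}

\subsection{Stationary crashes and synchronous time}

The same argument covers two variants that are stated in \cite{ab} without full proofs.

\textbf{Stationary crashes.} Suppose mobile robots may also crash while standing still, with simultaneous events processed one at a time. Such a crash only sets $x_i=\infty$, so Theorem~\ref{main} and its proof are unchanged.

\textbf{Synchronous time.} Suppose all robots act at steps $1,2,\ldots$ on the configuration left by the previous step, with at most $ct/2$ crashes in the first $t$ steps. Consider an execution in which, as in \cite{ab}, no two robots head for the same vertex at once. The proofs of Lemmas~\ref{path} and~\ref{compare} apply with the deterministic convoy $y_i(\tau)=\tau-2(i-1)$. If $T_0>t$, none of the first $\lceil t/2\rceil$ robots is therefore still outside, so $t/2\le2(n-1)+ct/2$. This gives $T_0\le 4(n-1)/(1-c)+1\le4n/(1-c)$.

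\section{Discussion}

The proof accounts for the constant $8$ as a product of three factors of $2$: a vertex holds two robots, the convoy has mean spacing two, and its leader takes mean time two per step. The rule and the shape of the environment enter only through the tree of marks and Lemma~\ref{path}. For instance, the theorem is unaffected if robots prefer empty neighbours to marked ones.

The argument does rely on each vertex having a single parent, since this is what prevents overtaking. It would be interesting to find an equally short analysis of rules under which streams of robots merge, such as the gradient rules of \cite{rab}, when the clocks are exponential.

\end{document}
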